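\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\cal R}}
\newcommand{\bM}{{\bf M}}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}

\begin{document}

\begin{frontmatter}

\title{On necessary and sufficient conditions for power law solutions of Friedmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the generalized power law principle of Mijajlovi\'c, Pejovi\'c, \v{S}egan and Damljanovi\'c, which links regular variation of the scale factor $a(t)$ to a constant $\Gamma$ defined along the solution. The restriction $\Gamma<\frac14$ is removed and, under an energy condition, so is the normalization of $a(t)$. For a flat universe filled with a scalar field we then turn the principle into a criterion on the potential $V$ alone. In a potential well with $|V'|/V\to\infty$ at the bottom, $a(t)$ is regularly varying if and only if the width $W(E)=|\{V<E\}|$ is regularly varying at $0$. Under a further integral condition, $a(t)\sim C\,(t/W(t^{-2}))^{1/3}$. No fixed lower bound on $|V'|/V$ can replace the hypothesis. A necessary and sufficient condition is also proved for positive potentials with $V'<0$.
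\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper determines when the scale factor of a Friedmann universe obeys the generalized power law $a(t)=t^\alpha L(t)$, with $L$ slowly varying. Mijajlovi\'c, Pejovi\'c, \v{S}egan and Damljanovi\'c \cite{MPSD} approached this question through the limit
\begin{equation}\label{Gamma}
 \Gamma=\lim_{x\to\infty}x\int_x^\infty\frac{\mu(t)}{t^2}\,dt,\qquad \mu(t)=-t^2\,\frac{\ddot a}{a}.
\end{equation}
By their main theorem, $a(t)$ is a normalized regularly varying function if $\Gamma<\frac14$. Conversely, for such $a(t)$ the limit exists and $\Gamma\le\frac14$. The later paper \cite{MPR} uses the principle in the same form. It does not cover solutions that are not normalized, and it needs extra hypotheses at $\Gamma=\frac14$. More seriously, $\mu$ is known only once the equations are solved. So the principle does not say which matter models produce a power law, or what $L$ is.

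We first close the two gaps (Theorem \ref{principle}). Our main results then decide whether $\Gamma$ exists, and compute it, from the potential $V$ of a scalar field in a flat universe. In a steep potential well, the power law holds exactly when the width of the well is regularly varying at the bottom (Theorem \ref{well}). An integral condition then gives $L$ up to a constant factor. The steepness hypothesis is sharp (Proposition \ref{sharp}). For decreasing potentials the criterion is Theorem \ref{runaway}.

The closest earlier work is as follows. Turner \cite{Tu} found the mean equation of state of a field oscillating in a monomial well. Mass\'o et al.\ \cite{MRZ} derived the conservation of the comoving action in a general well by formal averaging. Rigorous results are due to Rendall \cite{Re07} for nondegenerate and monomial minima, and to Alho et al.\ \cite{AHU} for monomials with a fluid. For recent averaging theorems see Leon et al.\ \cite{LAP,LKM}. Decreasing potentials were studied in the exponential case by Halliwell \cite{Hal} and Kitada and Maeda \cite{KM}, and under conditions on $V'/V$ by Rendall \cite{Re05}. Liddle and Scherrer \cite{LS} classified potentials with exact scaling solutions. Several of these papers allow additional matter or anisotropy, which we do not. We know of no earlier condition on $V$ that is both necessary and sufficient for an asymptotic power law. To prove necessity one must control wells that have no limiting shape under rescaling, so that there is no fixed periodic system to average over. This is done in Theorem \ref{adiabatic}.

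The rest of this section collects the background. Section 2 treats arbitrary matter, and Section 3 contains the main results.

\subsection{Friedmann equations}

We use units with $8\pi G=c=1$ and include a possible cosmological constant in the density $\rho$ and the pressure $p$. With $H=\dot a/a$ and curvature index $k\in\{0,\pm1\}$, the equations are
\begin{equation}\label{F}
 3H^2=\rho-\frac{3k}{a^2},\qquad \frac{\ddot a}{a}=-\frac{\rho+3p}{6},\qquad \dot\rho=-3H(\rho+p).
\end{equation}
All solutions are defined on a half-line $[t_0,\infty)$, $t_0>0$, with $a>0$ of class $C^2$. It follows that
\begin{equation}\label{Hdot}
 \dot H=-H^2-\frac{\mu}{t^2}=-\frac{\rho+p}{2}+\frac{k}{a^2}.
\end{equation}
As in \cite{MPSD}, we write $\bM(u)=\lim_{x\to\infty}x\int_x^\infty u(t)t^{-2}dt$ when the improper integral converges and the limit is finite. Thus $\Gamma=\bM(\mu)$.

\subsection{Regular variation}

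A positive continuous function $f$ belongs to $\R_r$ if $f(\xi t)/f(t)\to\xi^r$ as $t\to\infty$, for each $\xi>0$. If this holds as $t\to0+$, we write $f\in\R_r(0)$. Members of $\R_0$ are called slowly varying. If $t\dot f/f\to r$, then $f\in\R_r$, and $f$ is called normalized.

Indices multiply under composition, and the inverse of a strictly monotone function of index $r\ne0$ has index $1/r$ \cite[Proposition 1.5.7, Theorem 1.5.12]{BGT}. We also need two theorems of Karamata \cite[Theorems 1.5.11, 1.6.1, 1.7.1$'$]{BGT}.

\begin{theorem}\label{K1}
Let $f$ be positive and continuous on $[x_0,\infty)$, and let $m>0$. Then $f\in\R_{m-1}$ if and only if $xf(x)/\int_{x_0}^xf\to m$ as $x\to\infty$.
\end{theorem}

\begin{theorem}\label{K2}
Let $r\ge0$. Let $U$ be continuous and nondecreasing on $[0,\infty)$, with $U(0)=0$ and $U>0$ elsewhere. Suppose $\hat U(s)=\int_0^\infty e^{-sE}dU(E)$ is finite for $s>0$. Then $U\in\R_r(0)$ if and only if $\hat U\in\R_{-r}$. In that case $U(E)/\hat U(1/E)$ has a finite positive limit as $E\to0$.
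\end{theorem}

\section{Regularly varying solutions of the acceleration equation}

We begin with two elementary lemmas of a classical type.

\begin{lemma}\label{cesaro}
For continuous $u$, $\bM(u)=r$ if and only if $t^{-1}\int_{t_0}^tu\to r$.
\end{lemma}

\Proof We may take $r=0$. If $U(t)=\int_{t_0}^tu=o(t)$, then
$$x\int_x^\infty ut^{-2}dt=-\frac{U(x)}{x}+2x\int_x^\infty Ut^{-3}dt\to0 .$$
If $G(x)=\int_x^\infty ut^{-2}dt=o(1/x)$, then $U(x)={\rm const}-x^2G(x)+2\int_{t_0}^xtG\,dt=o(x)$. \qed

\begin{lemma}\label{tools}
\begin{enumerate}
\item Let $y(s)$ take values in a compact interval on which $g$ is continuous and has finitely many zeros. If $y'=g(y)+o(1)$ as $s\to\infty$, then $y$ tends to a zero of $g$.
\item Let $f\in C^2$ and $m\in\{0,1\}$, and let $t^{2-m}\ddot f$ be bounded above. Suppose $(f(\xi t)-f(t))/t^m\to g(\xi)$ for each $\xi>0$, with $g$ differentiable at $1$. Then $t^{1-m}\dot f\to g'(1)$.
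\end{enumerate}
\end{lemma}

\Proof 1. If $y$ does not converge, choose $c$ with $\liminf y<c<\limsup y$ and $g(c)\ne0$. For large $s$ the level $c$ can be crossed in one direction only, a contradiction. So $y$ converges. Then $y'$ converges too, necessarily to $0$.

2. By Taylor's formula there is $C$ such that, for $\frac12\le\xi\le2$ and large $t$,
$$(f(\xi t)-f(t))/t^m\le(\xi-1)\,t^{1-m}\dot f(t)+C(\xi-1)^2 .$$
Divide by $\xi-1$, let $t\to\infty$, and then let $\xi\to1$ from each side. \qed

\begin{theorem}\label{principle} {\rm(Power law principle for arbitrary matter)}
Let $a(t)$ be a solution of {\rm(\ref{F})}.
\begin{enumerate}
\item $\Gamma$ exists if and only if $tH$ has a finite limit $\alpha$. Then $\Gamma=\alpha(1-\alpha)$.
\item Let $t^2\dot H$ be bounded above. This holds if $\rho+3p\ge0$, and also if $k\le0$ and $\rho+p\ge0$. Then $a\in\R_\alpha$ if and only if $tH\to\alpha$. Hence $a$ is regularly varying if and only if $\Gamma$ exists.
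\item Let $H>0$, $\rho>0$ and $\rho+p\ge0$. Suppose $k=0$ and $\alpha>0$, or $k=-1$ and $\alpha>1$. Then $a\in\R_\alpha$ if and only if $\bM(p/\rho)=\frac{2}{3\alpha}-1$.
\end{enumerate}
\end{theorem}

Part 1 is in \cite{MPSD,Ma}, except for the convergence of $tH$ when $\Gamma=\frac14$. Our proof uses Hartman's Riccati argument \cite[Ch.~XI]{Har}. The ``only if'' half of part 3 is in \cite{MPSD} for $k=0$, $\Gamma<\frac14$.
\medskip

\Proof 1. If $tH\to\alpha$, then (\ref{Hdot}) gives
$$x\int_x^\infty\mu t^{-2}dt=xH(x)-x\int_x^\infty H^2dt\to\alpha-\alpha^2 .$$
Conversely, let $\Gamma$ exist and put $I(t)=\int_{t_0}^tH^2$. By (\ref{Hdot}), $H+I$ has a finite limit. If $I\to\infty$, then ultimately $\dot I\ge I^2/4$, and $I$ blows up in finite time. So $I$ converges and $H\to0$. Put $y=\Gamma+t\int_t^\infty H^2$. Integrating (\ref{Hdot}) over $[t,\infty)$ gives $tH=y+o(1)$. In the variable $s=\ln t$,
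$$y'=y-\Gamma-(y+o(1))^2 .$$
Since $y\ge\Gamma$, and $y'<0$ when $y$ is large, $y$ is bounded. By Lemma \ref{tools}.1 it tends to a root of $y^2-y+\Gamma$.

2. The two sufficient conditions are read off from (\ref{Hdot}). If $a\in\R_\alpha$, apply Lemma \ref{tools}.2 with $f=\ln a$, $m=0$ and $g(\xi)=\alpha\ln\xi$. The converse is immediate.

3. Put $w=p/\rho$, $w_0=\frac2{3\alpha}-1$ and $T=(3/\rho)^{1/2}$. Then
$$\dot T=\tfrac32(1+w)HT,\qquad (HT)^2=1-3k/(\rho a^2).$$
Suppose $HT\to1$. Then $tH\to\alpha$ is equivalent to $T/t\to1/\alpha$. Since $1+w\ge0$, this is equivalent to $t^{-1}\int_{t_0}^tw\to w_0$, and part 2 and Lemma \ref{cesaro} give the claim. This settles $k=0$.

For $k=-1$ it remains to derive $\rho a^2\to\infty$ from each of the two conditions. If $tH\to\alpha>1$, then $\rho a^2=3(aH)^2-3\to\infty$. Now let $\bM(w)=w_0$ and $\epsilon>0$. Then $|\int_{t_0}^t(w-w_0)|\le\epsilon(t-t_0)+C_\epsilon$. As $H$ decreases, integration by parts gives
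$$\Big|\int_{t_0}^t(w-w_0)H\Big|\le\epsilon\int_{t_0}^tH+C_\epsilon H(t_0).$$
Also $\dot a\ge1$, so $a\to\infty$. The last equation in (\ref{F}) now gives $\ln\rho\sim-\frac2\alpha\ln a$. Hence $\rho a^2\to\infty$. \qed
\medskip

\noindent{\bf Remark}\quad Part 2 fails without some hypothesis. The function $a=t^2\exp(t^{-1}\sin t)$ lies in $\R_2$, but $tH=2+\cos t+o(1)$, so $\Gamma$ does not exist. The case $k=-1$ of part 3 does occur, for instance for $a=t^2$, $t\ge1$. So the assertion in \cite[Section 3.3]{MPSD} that open universes admit only $\alpha=1$ needs an additional assumption.

\section{Asymptotic solutions of Friedmann equations with a scalar field}

From now on $k=0$ and $H>0$. The matter is a scalar field $\phi(t)$ of class $C^1$. Its potential $V\ge0$ is continuous, and is $C^1$ where it is positive. The equations are
\begin{equation}\label{KG}
 3H^2=\rho=\tfrac12\dot\phi^2+V,\qquad p=\tfrac12\dot\phi^2-V,\qquad \ddot\phi+3H\dot\phi+V'(\phi)=0 .
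\end{equation}
Our potentials vanish at one point at most, and the last equation is imposed away from that point. Since $\rho+p=\dot\phi^2\ge0$, all of Theorem \ref{principle} applies.

\subsection{Cosmological parameters}

Let $N=\ln a$, let $\sigma=\int|\dot\phi|\,dt$ be the distance travelled by the field, and let $x=\sqrt{1-V/\rho}\in[0,1]$. Then $|\dot\phi|=\sqrt6Hx$ and
\begin{equation}\label{time}
 \dot H=-\tfrac12\dot\phi^2,\qquad \frac{d}{dt}\frac1H=3x^2,\qquad \frac p\rho=2x^2-1 .
\end{equation}
Where $\dot\phi\ne0$, we also have
\begin{equation}\label{arc}
 \frac{dH}{d\sigma}=-\frac12\sqrt{6H^2-2V},\qquad \frac{d\ln\rho}{d\sigma}=-\sqrt6\,x,\qquad \frac{dN}{d\sigma}=\frac1{\sqrt6\,x}.
\end{equation}
By (\ref{time}), $H$ cannot reach $0$ in finite time, and $\liminf tH\ge\frac13$. Hence $a\to\infty$, and only indices $\alpha\ge\frac13$ are possible. The first equation in (\ref{arc}) does not involve $V'$ and is locally Lipschitz in $H$ where $\rho>V$. It continues a solution uniquely through the zero of $V$.

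\begin{lemma}\label{basic}
\begin{enumerate}
\item For $\alpha>0$, $a\in\R_\alpha$ if and only if $\rho$, as a function of $a$, lies in $\R_{-2/\alpha}$.
\item If $\phi$ is ultimately monotone with a finite limit $\phi_\infty$, then $V(\phi_\infty)>0$ and $V'(\phi_\infty)=0$.
\end{enumerate}
\end{lemma}

\Proof 1. If $a\in\R_\alpha$, then $\rho\sim3\alpha^2t^{-2}$ by Theorem \ref{principle}, and $t(a)\in\R_{1/\alpha}$. Conversely, if $\rho(a)\in\R_{-2/\alpha}$, Theorem \ref{K1} applied to $dt/da=1/(aH)$ gives $1/(tH)\to1/\alpha$.

2. Here $\sigma$ is bounded, so $\rho\to\rho_\infty>0$ by (\ref{arc}). Then $\dot\phi^2\to2(\rho_\infty-V(\phi_\infty))$, and this limit must be $0$. Therefore $V(\phi_\infty)>0$ and $\ddot\phi\to-V'(\phi_\infty)$, which must also be $0$. \qed

\subsection{Asymptotic solution for a potential well}

We call $V:[-B,B]\to[0,\infty)$ a {\it well} if $V(0)=0$ and $\phi V'(\phi)>0$ for $\phi\ne0$. We consider the solutions with $0<\rho(t_0)<\min V(\pm B)$. As $\rho$ does not increase, they stay in the well for all time. For $E>0$ define the width, the action and the steepness by
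$$W(E)=|\{\phi:V(\phi)<E\}|,\qquad J(E)=\int_{-B}^B\sqrt{2(E-V)_+}\,d\phi,$$
$$K(E)=\inf\{|V'(\phi)|/V(\phi):\ 0<V(\phi)\le E\}.$$
The well is {\it steep} if $K(E)\to\infty$ as $E\to0$. If $\phi V'\ge cV$ for some $c>0$, then $K\ge c/W$. In particular, every convex well is steep. A steep well may be asymmetric, and it may have a cusp or be infinitely flat at $0$.

\begin{theorem}\label{adiabatic} {\rm(Adiabatic theorem)}
For every solution in a steep well, $a^3J(\rho)$ is a slowly varying function of $a$. If $\int^\infty K(\rho)^{-1/2}dN<\infty$, it has a finite positive limit.
\end{theorem}

The proof compares each swing of the field with the next swing on the same side. Step 3 is a finite-difference form of the observation of Salopek and Bond \cite{SB} that infinitesimal perturbations of $H(\phi)$ decay as $a^{-3}$.
\medskip

\Proof {\it Step 1. Swings.} Since $\rho>0$, the zeros of $\phi$ are simple. Where $\dot\phi=0$ we have $\phi\ddot\phi=-\phi V'<0$, so an interval free of zeros contains at most one turning point. By Lemma \ref{basic}.2, $\phi$ therefore has infinitely many zeros $t_1<t_2<\dots$, and $t_j\to\infty$.

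Call $[t_j,t_{j+1}]$ the $j$-th swing. It contains exactly one turning point; let $b_j$ be the value of $|\phi|$ there. Swings alternate between the two sides, and $H$ is strictly decreasing, so $b_{j+2}<b_j$. Write $H_j,\rho_j,a_j,N_j$ for the values at $t_j$, and put
$$\nu_j=N_{j+1}-N_j,\qquad D_j=H_j-H_{j+2},$$
$$l_j=b_j+b_{j+1},\qquad \delta_j=b_j-b_{j+2}=l_j-l_{j+1}.$$
Note that $\sum\delta_j<\infty$.

During $[t_j,t_{j+2}]$ the field covers twice an interval of length $l_j$, and this interval contains $\{V<\rho_{j+2}\}$. As $D_j=\frac12\int\sqrt{2(\rho-V)}\,d\sigma$ over this period,
\begin{equation}\label{DJ}
 J(\rho_{j+2})\le D_j\le J(\rho_j),\qquad D_j\le\sqrt6\,H_jl_j .
\end{equation}
Since $H$ converges, $D_j\to0$. Hence $\rho\to0$ and $b_j\to0$. The numbers $\kappa_j=K(\rho_j)-\sqrt6$ are nondecreasing and tend to $\infty$. Below, all indices are large.
\smallskip

{\it Step 2. Expansion near a turning point.} On either leg of the $j$-th swing use the variable $s=b_j-|\phi|$. We have $V/\rho=1$ at $s=0$, and $\frac d{ds}\ln(V/\rho)\le-\kappa_j$ by (\ref{arc}). Thus
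$$x^2\ge1-e^{-\kappa_js}\ge\frac{\kappa_js}{1+\kappa_js},\qquad \frac1x\le1+(\kappa_js)^{-1/2}.$$
Call the part of the swing with $|\phi|\ge b_{j+2}$ its {\it cap}, and let $c_j\le\nu_j$ be the increase of $N$ in the cap. Integrating the last equation in (\ref{arc}) over both legs gives
\begin{equation}\label{cap}
 \nu_j\le b_j+2\sqrt{b_j/\kappa_j}\to0,\qquad c_j\le\delta_j+2\sqrt{\delta_j/\kappa_j}.
\end{equation}

{\it Step 3. Comparison of swings $j$ and $j+2$.} We claim that
\begin{equation}\label{key}
 3(\nu_j-c_j)\le\ln\frac{D_j}{D_{j+1}}\le3\nu_{j+2}+6c_j .
\end{equation}
Consider the outgoing legs of the two swings over $0\le|\phi|\le b_{j+2}$. At a given $\phi$, let $h>\tilde h$ be their values of $H$, and let $v,\tilde v$ be their values of $|\dot\phi|$. Then $v^2-\tilde v^2=6(h^2-\tilde h^2)$, so (\ref{arc}) gives
$$-\frac{d}{d\sigma}\ln(h-\tilde h)=\frac{v-\tilde v}{2(h-\tilde h)}=3\,\frac{h+\tilde h}{v+\tilde v}.$$
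The ratio $h/v=(6-2V/h^2)^{-1/2}$ is nonincreasing in $h$. Therefore
$$\frac hv\le\frac{h+\tilde h}{v+\tilde v}\le\frac{\tilde h}{\tilde v},$$
and the outer terms are $dN/d\sigma$ on the two swings. The same holds for the incoming legs.

Along the outgoing legs $h-\tilde h$ passes from $D_j$ to some value $D^+$. Along the incoming legs it passes from some value $D^-$ to $D_{j+1}$. Integration gives
\begin{equation}\label{legs}
 3(\nu_j-c_j)\le\ln\frac{D_j}{D^+}+\ln\frac{D^-}{D_{j+1}}\le3\nu_{j+2}.
\end{equation}
Let $h_*$ be the value of $H$ at the turning point of swing $j+2$. Then $D^+$ and $D^-$ are the values of $H-h_*$ on entering and leaving the cap of swing $j$. In the cap $V\ge3h_*^2$, so
$$0\le-\frac d{dt}(H-h_*)=3H^2-V\le6H(H-h_*).$$
Hence $0\le\ln(D^+/D^-)\le6c_j$. Adding this to (\ref{legs}) proves (\ref{key}).
\smallskip

{\it Step 4. Summing over the caps.} We show that, with an absolute constant $C$,
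\begin{equation}\label{sum}
 \sum_{j=m}^{n-1}\sqrt{\delta_j}\le C(1+N_n-N_m),\qquad n>m .
\end{equation}
Put $g_j=D_j/H_j$ and $\bar\nu_j=\nu_j+\nu_{j+1}$. By (\ref{DJ}), $g_j\le\sqrt6\,l_j\to0$. So $H_{j+2}\ge H_j/2$, and $t_{j+2}-t_j\le2\bar\nu_j/H_j$. The Cauchy--Schwarz inequality gives
$$(2l_j)^2\le(t_{j+2}-t_j)\int_{t_j}^{t_{j+2}}\dot\phi^2dt=2D_j(t_{j+2}-t_j)\le4\bar\nu_jg_j .$$
Consequently $\delta_j/\bar\nu_j\le g_j\delta_j/l_j^2\le g_j(1/l_{j+1}-1/l_j)$, and
$$2\sqrt{\delta_j}\le\bar\nu_j+\frac{\delta_j}{\bar\nu_j}
 \le\bar\nu_j+\Big(\frac{g_{j+1}}{l_{j+1}}-\frac{g_j}{l_j}\Big)+\frac{g_{j+1}}{l_{j+1}}\Big(\frac{g_j}{g_{j+1}}-1\Big).$$
The middle terms on the right telescope to at most $\sqrt6$. By (\ref{key}) and $c_j\le\nu_j\to0$,
$$g_j/g_{j+1}\le D_j/D_{j+1}\le1+12(\nu_j+\nu_{j+2}).$$
So the last term is at most $12\sqrt6(\nu_j+\nu_{j+2})$. Summation gives (\ref{sum}).
\smallskip

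{\it Step 5. Conclusion.} For $t_j\le t\le t_{j+1}$, (\ref{DJ}) gives $D_{j+1}\le J(\rho(t))\le D_{j-2}$. Also $\nu_j\to0$, and $D_j/D_{j+1}\to1$ by (\ref{key}). Hence $a^3J(\rho)\sim a_j^3D_j$, uniformly on the $j$-th swing. Summing (\ref{key}) and using (\ref{cap}), we get
\begin{equation}\label{drift}
 \Big|\ln\frac{a_n^3D_n}{a_m^3D_m}\Big|\le3\bar\nu_n+6\sum_{j=m}^{n-1}c_j\le3\bar\nu_n+6l_m+12\sum_{j=m}^{n-1}\sqrt{\delta_j/\kappa_j}.
\end{equation}
By (\ref{sum}), the last sum is at most $C\kappa_m^{-1/2}(1+N_n-N_m)$. So the right side tends to $0$ when $m\to\infty$ with $N_n-N_m$ bounded. This proves slow variation.

For the second claim, group the indices $j$ according to $i\le N_j<i+1$, with $i$ an integer. By (\ref{sum}), the $i$-th group contributes $O\big(K(\rho|_{N=i})^{-1/2}\big)$ to $\sum\sqrt{\delta_j/\kappa_j}$. Since $K(\rho)$ is nondecreasing in $N$, the hypothesis makes this series converge. By (\ref{drift}), $\ln(a_j^3D_j)$ is then a Cauchy sequence. \qed

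\begin{theorem}\label{well} {\rm(Power law principle for a potential well)}
Let $V$ be a steep well, $\theta\ge0$ and $\alpha=(1+2\theta)/3$. The following are equivalent:
\begin{enumerate}
\item[\bf a.] Some solution has $a\in\R_\alpha$.
\item[\bf b.] Every solution has $a\in\R_\alpha$.
\item[\bf c.] $W\in\R_\theta(0)$.
\end{enumerate}
Thus $\Gamma$ exists if and only if $W$ is regularly varying at $0$, and then
\begin{equation}\label{values}
 \Gamma=\frac29(1+2\theta)(1-\theta),\qquad \bM\Big(\frac p\rho\Big)=\frac{1-2\theta}{1+2\theta}.
\end{equation}
If in addition $\int_0K(E)^{-1/2}\,dE/E<\infty$, then each solution satisfies, for some $C>0$,
\begin{equation}\label{L}
 a(t)\sim C\left(\frac{t}{W(t^{-2})}\right)^{1/3}.
\end{equation}
\end{theorem}

\Proof By Theorem \ref{adiabatic}, the function $G(a)=J(\rho(a))$ lies in $\R_{-3}$. The functions $J$ and $\rho(a)$ are continuous and strictly monotone, with $J(0)=0$ and $\rho(\infty)=0$. From $\rho=J^{-1}\circ G$ and $J=G\circ\rho^{-1}$ we see that $\rho(a)\in\R_{-2/\alpha}$ if and only if $J\in\R_{3\alpha/2}(0)$. By Lemma \ref{basic}.1, for any one solution,
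$$a\in\R_\alpha\iff J\in\R_{\theta+1/2}(0).$$
The action is an Abel transform of the width (cf.\ \cite[\S12]{LL}). By Fubini's theorem,
$$\hat J(s)=\sqrt{\frac\pi{2s}}\int_{-B}^Be^{-sV}d\phi=\sqrt{\frac{\pi}{2s}}\;\hat W(s).$$
Apply Theorem \ref{K2} to $J$ and to $W$. It shows that $J\in\R_{\theta+1/2}(0)$ if and only if $W\in\R_\theta(0)$, and that then $J(E)\sim c\sqrt E\,W(E)$ with $c>0$. This proves the equivalences. Every possible index has the form $(1+2\theta)/3$ with $\theta\ge0$, so the claims about $\Gamma$ and $\bM(p/\rho)$ follow from Theorem \ref{principle}.

Finally, $\rho(a)\in\R_{-2/\alpha}$ gives $\rho\le e^{-N/\alpha}$ for large $N$, and so $K(\rho)\ge K(e^{-N/\alpha})$. The integral condition therefore implies that of Theorem \ref{adiabatic}. Hence $a^3\sqrt\rho\,W(\rho)$ has a finite positive limit. Substituting $\rho\sim3\alpha^2t^{-2}$ gives (\ref{L}). \qed
\medskip

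The integral condition is automatic when $\theta>0$ and $\phi V'\ge cV$, because then $K\ge c/W$.
\medskip

\noindent{\bf Example}\quad Take $B$ small.

\noindent$\bf1^\circ$ For $V=|\phi|^n\,\big|\ln|\phi|\big|^m$, with $n>0$ and $m$ real, $W(E)\sim cE^{1/n}|\ln E|^{-m/n}$. Hence
\begin{equation}\label{logs}
 a(t)\sim C\,t^{(n+2)/(3n)}(\ln t)^{m/(3n)} .
\end{equation}
Here (\ref{values}) gives Turner's value $\bM(p/\rho)=(n-2)/(n+2)$.

\noindent$\bf2^\circ$ For $V=e^{-1/\phi^2}$ the width is slowly varying, so $a\in\R_{1/3}$.

\noindent$\bf3^\circ$ The well $V=\phi^2(1+\frac1{10}\sin\ln|\phi|)$ is convex and lies between two parabolas, but its width is not regularly varying. No solution in it obeys the generalized power law.
\medskip

Steepness cannot be weakened to a lower bound on $|V'|/V$, however large.

\begin{proposition}\label{sharp}
For every $K_0>0$ there is a $C^1$ well with $|V'|\ge K_0V$ and $V\sim\phi^2/2$ at $0$, so that $W\in\R_{1/2}(0)$, in which some solution has $a\notin\R_{2/3}$.
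\end{proposition}

\Proof We place a gentle slope at each positive turning point of one solution. The turning points depend on the whole potential, so we use a fixed point argument.

Fix a large $z_0>K_0$. Let ${\cal C}$ be the set of sequences $z=(z_i)_{i\ge0}$ that start at $z_0$ and satisfy $3\le z_{i+1}-z_i\le4$. It is convex, and compact in the product topology. Put $\beta_i=1/z_i$, $\Delta_i=\beta_i-\beta_{i+1}$ and $B=2\beta_0$. Choose a smooth $\chi\ge0$ with support in $(0,\frac12)$ and integral $1$.

Define $V_z=\phi^2/2$ for $\phi\le0$. For $\phi>0$ define $V_z$ by $V_z(\beta_0)=\beta_0^2/2$ and
$$\frac{V_z'}{V_z}=K_0+\sum_{i\ge0}A_i\,\chi\Big(\frac{\phi-\beta_{i+1}}{\Delta_i}\Big),\qquad A_i=\frac2{\Delta_i}\ln\frac{\beta_i}{\beta_{i+1}}-K_0 .$$
Then $0<A_i\le2z_{i+1}$, and $V_z(\beta_i)=\beta_i^2/2$ for all $i$. It follows that $2V_z/\phi^2=1+O(|\phi|)$ and $V_z'=O(|\phi|)$, uniformly in $z$. So $V_z$ is a well of the required kind, and it depends continuously on $z$ in the norm of $C^1[-B,B]$.

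Release the field from rest at $\beta_0$. Put $\zeta=(2\rho)^{-1/2}$, and let $\zeta_i$ be its value at the $i$-th positive turning point, with $\zeta_0=z_0$. By (\ref{arc}), $d\ln\zeta/d\sigma=\frac{\sqrt6}2x$. During the cycle from $\zeta_i$ to $\zeta_{i+1}$ we have $|\phi|=O(1/\zeta_i)$, and hence $\zeta/\zeta_i=1+O(1/\zeta_i)$. In the variable $\psi=\zeta_i\phi$, the turning points of this cycle are at $\pm1+O(1/\zeta_i)$, and
\begin{equation}\label{psi}
 x^2=1-2V_z\zeta^2=1-\psi^2+O(1/\zeta_i).
\end{equation}
Therefore, uniformly in $z$ and $i$,
\begin{equation}\label{zeta}
 \zeta_{i+1}-\zeta_i=\sqrt6\int_{-1}^1\sqrt{1-\psi^2}\,d\psi+O(\zeta_i^{-1/2})=\frac{\sqrt6\,\pi}2+O(\zeta_i^{-1/2}).
\end{equation}
Since $3<\sqrt6\pi/2<4$, the map $z\mapsto(\zeta_i)$ sends ${\cal C}$ into itself when $z_0$ is large. It is continuous. Indeed, solutions are unique, so they depend continuously on $V_z$ \cite[Ch.~II, Theorem 3.2]{Har}, and turning points are simple zeros of $\dot\phi$. By the Schauder--Tychonoff theorem there is a fixed point. For this $z$ the positive turning points are exactly the $\beta_i$.

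We now estimate the increase of $N$ in the $i$-th cycle, as $i\to\infty$. For fixed $r<1$, the part $|\psi|\le r$ contributes $(4\arcsin r+o(1))/(\sqrt6z_i)$, by (\ref{arc}) and (\ref{psi}). The initial stretch $\phi=\beta_i-s$, $0\le s\le\Delta_i/2$, is disjoint from that part for large $i$. On it $V_z'/V_z=K_0$ and $\rho\le V_z(\beta_i)$, so $x^2\le K_0s$. It therefore contributes at least $\sqrt{\Delta_i/(3K_0)}\ge K_0^{-1/2}/z_{i+1}$.

In the same cycle $\ln(1/H)$ increases by $\ln(z_{i+1}/z_i)\sim\sqrt6\pi/(2z_i)$, by (\ref{zeta}). Sum over the cycles and let $r\to1$. Along the positive turning points,
$$\liminf\frac{\ln a}{\ln(1/H)}\ge\frac23+\frac{2}{\pi\sqrt{6K_0}} .$$
If $a\in\R_{2/3}$, this ratio would tend to $\frac23$ by Theorem \ref{principle}. \qed

\subsection{Asymptotic solution for a decreasing potential}

Now let $V\in C^1[\phi_0,\infty)$ with $V>0$ and $V'<0$, and consider the solutions with $\dot\phi(t_0)>0$. By (\ref{KG}), $a^3\dot\phi$ increases, so $\dot\phi>0$ for all time. By Lemma \ref{basic}.2, $\phi\to\infty$. Put
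$$F(\phi)=\int_{\phi_0}^\phi e^{\sqrt6\,s}\,V(s)\,ds .$$
Every possible index $\alpha\ge\frac13$ can be written as $2/\lambda^2$ with $0<\lambda\le\sqrt6$.

\begin{theorem}\label{runaway} {\rm(Power law principle for a decreasing potential)}
Let $0<\lambda\le\sqrt6$ and $\alpha=2/\lambda^2$. The following are equivalent:
\begin{enumerate}
\item[\bf a.] Some solution has $a\in\R_\alpha$.
\item[\bf b.] Every solution has $a\in\R_\alpha$ and $p/\rho\to\lambda^2/3-1$.
\item[\bf c.] $F'(\phi)/F(\phi)\to\sqrt6-\lambda$ as $\phi\to\infty$.
\end{enumerate}
For $\lambda<\sqrt6$ they are also equivalent to
\begin{enumerate}
\item[\bf d.] $V(\phi+s)/V(\phi)\to e^{-\lambda s}$ as $\phi\to\infty$, for each real $s$.
\end{enumerate}
\end{theorem}

\Proof Fix a solution, and put $x_*=\lambda/\sqrt6$ and $\omega=\sqrt6-\lambda$. We show that the condition $a\in\R_\alpha$ and condition {\bf c} are each equivalent to $x\to x_*$. Since $p/\rho=2x^2-1$, this gives the equivalence of {\bf a}, {\bf b} and {\bf c}.

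If $x\to x_*$, then $tH\to1/(3x_*^2)=\alpha$ by (\ref{time}). Conversely, let $a\in\R_\alpha$, so that $tH\to\alpha$. By (\ref{time}), the function $f(t)=\int_{t_0}^t(1-x^2)$ satisfies $f(t)/t\to1-x_*^2$. Since $V'\dot\phi<0$,
$$\ddot f=\frac d{dt}\frac V\rho\le-\frac{V\dot\rho}{\rho^2}\le6H=O(1/t).$$
Lemma \ref{tools}.2 with $m=1$ gives $\dot f\to1-x_*^2$, that is, $x\to x_*$.

Next take $\phi$ as the independent variable, and put $R=\rho\,e^{\sqrt6\phi}$ and $Z=R/F$. By the definition of $x$ and by (\ref{arc}),
\begin{equation}\label{RF}
 \frac{F'}{F}=(1-x^2)Z,\qquad R'=\sqrt6(1-x)R=\frac{\sqrt6}{1+x}\,F' .
\end{equation}
As $0\le x\le1$, the second relation shows that $Z$ ultimately stays in a compact subinterval of $(0,\infty)$. So $x\to1$ if and only if $F'/F\to0$. This settles $\lambda=\sqrt6$.

Let $\lambda<\sqrt6$. If $x\to x_*$, then (\ref{RF}) shows that $R$ and $F$ tend to $\infty$ and that $Z\to Z_*=\sqrt6/(1+x_*)$. Hence $F'/F\to(1-x_*^2)Z_*=\omega$. Conversely, let $F'/F\to\omega$. Then $x=\sqrt{(1-\omega/Z)_+}+o(1)$, and
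$$Z'=\frac{F'}F\Big(\frac{\sqrt6}{1+x}-Z\Big)=\omega\Big(\frac{\sqrt6}{1+\sqrt{(1-\omega/Z)_+}}-Z\Big)+o(1).$$
The last bracket is strictly decreasing in $Z$ and vanishes at $Z_*$. By Lemma \ref{tools}.1, $Z\to Z_*$, and so $x\to x_*$.

Finally, {\bf d} says that $V(\ln X)\in\R_{-\lambda}$ as a function of $X$. Its equivalence with {\bf c} is Theorem \ref{K1} for the function $X^{\sqrt6-1}V(\ln X)$. \qed
\medskip

\noindent{\bf Example}\quad Let $0<\lambda<\sqrt6$. If $-V'/V=\lambda(1+\frac12\sin(\phi^2))$, then {\bf d} holds and $a\in\R_{2/\lambda^2}$, although $V'/V$ has no limit. If $-V'/V=\lambda(1+\frac12\sin\phi)$, then $\phi^{-1}\ln F\to\sqrt6-\lambda$, so {\bf c} could hold only with this $\lambda$. But {\bf d} fails, and no solution is regularly varying.

\subsection{Case $\Gamma=\frac14$}

In \cite{MPSD} this case is handled by a criterion of Mari\'c \cite{Ma} and Kusano and Mari\'c \cite{KuM}. Its two additional integral conditions force $a\sim Ct^{1/2}$ or $a\sim Ct^{1/2}\ln t$. By Theorem \ref{principle}, every positive solution with $\Gamma=\frac14$ lies in $\R_{1/2}$ without such conditions.

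Among steep wells, $\Gamma=\frac14$ occurs exactly when $W\in\R_{1/4}(0)$. Among decreasing potentials, it occurs exactly when $V(\ln X)\in\R_{-2}$. For the logarithmically corrected quartic well $V=\phi^4\big|\ln|\phi|\big|^m$, formula (\ref{logs}) gives
$$a(t)\sim C\,t^{1/2}(\ln t)^{m/12}.$$
So every real power of the logarithm occurs, and for $m\ne0,12$ these solutions lie outside the earlier criterion.

\section{Conclusion}

For flat and open universes with $\rho+p\ge0$, the generalized power law is equivalent to the existence of $\Gamma$, with no exceptional value and no normalization. For a scalar field in a flat universe we have replaced this condition on the solution by a condition on the potential. In a steep well it is regular variation of the width, and (\ref{L}) then gives the slowly varying factor under an integral condition. For a decreasing potential it is the convergence of $F'/F$ to a limit below $\sqrt6$. In both cases the validity of the power law and its index do not depend on the initial data.

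The two cases realize the two forms of the equation of state considered in \cite{MPSD}. For a decreasing potential the power law forces $p/\rho$ to converge. In a well $p/\rho$ takes both values $\pm1$ in every swing, and only the mean $\bM(p/\rho)$ can exist. We have not treated the criteria on $V$ in the presence of curvature or of a second matter component.

\begin{thebibliography}{99}

\bibitem{AHU} A. Alho, J. Hell, C. Uggla, Global dynamics and asymptotics for monomial scalar field potentials and perfect fluids, Class. Quantum Grav. 32 (2015) 145005; arXiv:1503.06994.

\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels, Regular Variation, Cambridge University Press, 1987.

\bibitem{Hal} J.J. Halliwell, Scalar fields in cosmology with an exponential potential, Phys. Lett. B 185 (1987) 341.

\bibitem{Har} P. Hartman, Ordinary Differential Equations, Wiley, 1964.

\bibitem{KM} Y. Kitada, K. Maeda, Cosmic no-hair theorem in homogeneous spacetimes I. Bianchi models, Class. Quantum Grav. 10 (1993) 703.

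\bibitem{KuM} T. Kusano, V. Mari\'c, Regularly varying solutions of perturbed Euler differential equations and related functional differential equations, Publ. Inst. Math. 88(102) (2010) 1.

\bibitem{LL} L.D. Landau, E.M. Lifshitz, Mechanics, 3rd ed., Pergamon, 1976.

\bibitem{LAP} G. Leon, A. Abebe, A. Paliathanasis, Dynamics of the Bianchi V cosmological model inspired by quintessential $\alpha$-attractors, arXiv:2602.20072.

\bibitem{LKM} G. Leon, A. Kozak, C. Michea, Asymptotic theorems and averaging in scalar field cosmology, arXiv:2604.11987.

\bibitem{LS} A.R. Liddle, R.J. Scherrer, A classification of scalar field potentials with cosmological scaling solutions, Phys. Rev. D 59 (1999) 023509.

\bibitem{Ma} V. Mari\'c, Regular Variation and Differential Equations, Lecture Notes in Math. 1726, Springer, 2000.

\bibitem{MRZ} E. Mass\'o, F. Rota, G. Zsembinszki, Scalar field oscillations contributing to dark energy, Phys. Rev. D 72 (2005) 084007; arXiv:astro-ph/0501381.

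\bibitem{MPR} \v{Z}. Mijajlovi\'c, N. Pejovi\'c, V. Radovi\'c, Asymptotic solution for expanding universe with matter-dominated evolution, Int. J. Geom. Methods Mod. Phys. 16 (2019) 1950063; arXiv:1703.06825.

\bibitem{MPSD} \v{Z}. Mijajlovi\'c, N. Pejovi\'c, S. \v{S}egan, G. Damljanovi\'c, On asymptotic solutions of Friedmann equations, Appl. Math. Comput. 219 (2012) 1273; arXiv:1310.5287.

\bibitem{Re05} A.D. Rendall, Intermediate inflation and the slow-roll approximation, Class. Quantum Grav. 22 (2005) 1655; arXiv:gr-qc/0501072.

\bibitem{Re07} A.D. Rendall, Late-time oscillatory behaviour for self-gravitating scalar fields, Class. Quantum Grav. 24 (2007) 667; arXiv:gr-qc/0611088.

\bibitem{SB} D.S. Salopek, J.R. Bond, Nonlinear evolution of long-wavelength metric fluctuations in inflationary models, Phys. Rev. D 42 (1990) 3936.

\bibitem{Tu} M.S. Turner, Coherent scalar-field oscillations in an expanding universe, Phys. Rev. D 28 (1983) 1243.

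\end{thebibliography}

\end{document}
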